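\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Intersecting families with chromatic number $3$]{The maximum size of a $k$-uniform intersecting family with chromatic number $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(k)$ be the largest size of an intersecting family of $k$-sets that is not $2$-colorable. Erd\H{o}s and Lov\'asz posed the problem of determining $M(k)$ and showed that it lies between $\lfloor (e-1)k!\rfloor$ and $k^k$. Zakharov lowered the upper bound to $k^k\exp(-k^{1/2+o(1)})$. We give a matching construction, and conclude that $M(k)=k^k\exp(-k^{1/2+o(1)})$.
\end{abstract}

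\maketitle

\section{Introduction}

Let $\ff$ be a $k$-uniform family, that is, a collection of $k$-element sets, called edges. The family is \emph{intersecting} if no two edges are disjoint. A \emph{cover} of $\ff$ is a set that meets every edge, and $\tau(\ff)$ is the least size of a cover. The \emph{chromatic number} $\chi(\ff)$ is the least number of colors in a vertex coloring with no monochromatic edge. For $k\ge2$, an intersecting family has $\chi(\ff)\le3$: use two colors on one edge and a third color everywhere else.

Put
\begin{align*}
M(k)&:=\max\{|\ff| : \ff \text{ is $k$-uniform and intersecting, } \chi(\ff)=3\},\\
r(k)&:=\max\{|\ff| : \ff \text{ is $k$-uniform and intersecting, } \tau(\ff)=k\}.
\end{align*}
A cover with fewer than $k$ vertices and its complement form a proper $2$-coloring, so $M(k)\le r(k)$.

The problem of determining $M(k)$ was raised in 1975 by Erd\H{o}s and Lov\'asz \cite{EL}, who obtained
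\[
\lfloor (e-1)k!\rfloor\le M(k)\le r(k)\le k^k .
\]
The upper bound was reduced by Tuza \cite{Tuza}, Cherkashin \cite{Ch} (for $M(k)$), Arman and Retter \cite{AR}, Frankl \cite{Fr}, and Zakharov \cite{Za}. Zakharov's theorem states that for every $\varepsilon>0$ and all sufficiently large $k$,
\begin{equation}\label{eq:upper}
r(k)\le k^k\exp(-k^{1/2-\varepsilon}).
\end{equation}
In the other direction, Frankl, Ota, and Tokushige \cite{FOT} showed in 1996 that $r(k)\ge(k/2)^{k-1}$, and in 2026 Frankl, Wang, Yang, and Zhang \cite{FWYZ} showed that $r(k)\ge k^k\exp(-50\sqrt{k\log k})$ for large $k$. These results do not bound $M(k)$. The condition $\tau(\ff)=k$ only excludes small covers, whereas $\chi(\ff)=3$ says that every cover, of whatever size, contains an edge. We know of no published improvement of the Erd\H{o}s--Lov\'asz lower bound for $M(k)$, which differs from \eqref{eq:upper} by a factor $e^{(1+o(1))k}$.

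We show that \eqref{eq:upper} is tight for $M(k)$, including the exponent $1/2$. The proof rests on two lemmas. The first reduces the problem to finding an intersecting family whose inclusion-minimal covers all have the same size. It adapts a completion step used for the covering number in \cite[Lemma 2.1]{FWYZ}.

\begin{lemma}\label{lemma:completion}
Let $0<t<k$, and let $\cA$ be a $k$-uniform intersecting family such that every cover of $\cA$ contains a cover of size exactly $t$. Then $M(k)$ is at least the number of $t$-element covers of $\cA$.
\end{lemma}

The second lemma, which takes most of the work, supplies such a family with $t$ close to $k$.

\begin{lemma}\label{lemma:construction}
For every sufficiently large $k$ there are an integer $t$ with
\[
0<k-t\le \sqrt{k}\,e^{O(\sqrt{\log k\log\log k})}
\]
and a $k$-uniform intersecting family $\cA$ such that every cover of $\cA$ contains a cover of size exactly $t$, and $\cA$ has at least $t^t$ covers of size $t$.
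\end{lemma}

Our main result follows at once.

\begin{theorem}\label{theorem:main}
There is a constant $C$ such that, for all sufficiently large $k$,
\[
M(k)\ge k^k\exp\Bigl(-\sqrt{k}\,e^{C\sqrt{\log k\log\log k}}\Bigr).
\]
Consequently,
\[
M(k)=k^k\exp\bigl(-k^{1/2+o(1)}\bigr).
\]
\end{theorem}

\begin{proof}
Take $t$ from Lemma~\ref{lemma:construction}. Since $(k/t)^t\le e^{k-t}$, Lemma~\ref{lemma:completion} gives
\[
M(k)\ge t^t\ge k^k\exp\bigl(-(k-t)\log(ek)\bigr),
\]
and the factor $\log(ek)$ is absorbed by the choice of $C$. The second assertion follows from the first, together with \eqref{eq:upper} and $M(k)\le r(k)$.
\end{proof}

The outer shape of the family $\cA$ is the same as in \cite{FWYZ}, and has its origin in \cite{EL,FOT}. There are disjoint large cores, and an edge consists of a large part of one core and a few further vertices, some of which lie in other cores. What is new is the choice of these further vertices, which controls all minimal covers and not only the smallest ones.

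Section~\ref{section:prelim} fixes the parameters and proves two auxiliary lemmas. Lemma~\ref{lemma:completion} is proved in Section~\ref{section:completion}, and Lemma~\ref{lemma:construction} in Section~\ref{section:construction}.

\section{Preliminaries}\label{section:prelim}

We write $[t]=\{1,\dots,t\}$ and $x_+=\max\{x,0\}$. Logarithms without a base are natural. A map $\Phi$ from sets to sets is called \emph{$\lambda$-gradual} if $\Phi(\emptyset)=\emptyset$ and, whenever $A\subseteq A'$ are in its domain,
\[
\Phi(A)\subseteq\Phi(A')\qquad\text{and}\qquad|\Phi(A')\setminus\Phi(A)|\le\lambda|A'\setminus A|.
\]
In particular, $|\Phi(A)|\le\lambda|A|$.

The first auxiliary lemma produces gradual maps from sparse set systems. Its monotonicity step is the standard comparison of maximizers of a supermodular function; see Topkis \cite{Top}.

\begin{lemma}\label{lemma:gradual}
Let $V\subseteq\Omega$ be finite sets, let $\mathcal G$ be a finite list of subsets of $\Omega$, and put
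\[
f(W):=\sum_{G\in\mathcal G}(|W\cap G|-1)_+\qquad(W\subseteq\Omega).
\]
Let $\rho,\theta$ be positive integers such that $f(W)\le\rho|W|$ whenever $|W|\le4\theta$. Then there is a $2\rho$-gradual map $\Phi$, from the subsets of $\Omega\setminus V$ of size at most $\theta$ to the subsets of $V$, with the following property: if more than $2\rho$ members of $\mathcal G$ contain $v\in V$ and meet $A$, then $v\in\Phi(A)$.
\end{lemma}

\begin{proof}
The function $f$ is increasing. Since $(x-1)_+$ is convex, $f$ is also supermodular, that is, $f(W\cup W')+f(W\cap W')\ge f(W)+f(W')$. Write $V=\{v_1,\dots,v_p\}$, and for $0\le i\le p$ let
\begin{align*}
g_i(W)&:=f(W)-2\rho|W|-|W\cap\{v_{i+1},\dots,v_p\}|,\\
\varphi_i(A)&:=\max\{g_i(W): A\subseteq W\subseteq\Omega,\ |W|\le4\theta\}.
\end{align*}
Call a set $W$ attaining this maximum \emph{$(i,A)$-optimal}. Such a set has $|W|\le2|A|$, because $-\rho|W|\ge g_i(W)\ge g_i(A)\ge-2\rho|A|$. Define
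\[
\Phi(A):=\{v_i : \text{every $(i,A)$-optimal set contains } v_i\}.
\]
Then $\Phi(\emptyset)=\emptyset$. The functions $g_i$ are integer valued, and $g_i(W)-g_{i-1}(W)$ is the indicator of $v_i\in W$. Hence $\varphi_i(A)-\varphi_{i-1}(A)$ is the indicator of $v_i\in\Phi(A)$, and
\begin{equation}\label{eq:phi}
|\Phi(A)|=\varphi_p(A)-\varphi_0(A).
\end{equation}

Let $A\subseteq A'$. If $v_i\notin\Phi(A')$, take an $(i,A')$-optimal set $W'$ that omits $v_i$, and any $(i,A)$-optimal set $W$. As $|W\cup W'|\le4\theta$, we have $g_i(W\cup W')\le g_i(W')$. Supermodularity then gives $g_i(W\cap W')\ge g_i(W)$. So $W\cap W'$ is $(i,A)$-optimal and $v_i\notin\Phi(A)$. This proves $\Phi(A)\subseteq\Phi(A')$.

Clearly $\varphi_p(A')\le\varphi_p(A)$. Adding $A'\setminus A$ to a $(0,A)$-optimal set shows that $\varphi_0(A')\ge\varphi_0(A)-2\rho|A'\setminus A|$. By \eqref{eq:phi}, the map $\Phi$ is $2\rho$-gradual.

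Finally, suppose that more than $2\rho$ members of $\mathcal G$ contain $v_i$ and meet $A$. If an $(i,A)$-optimal set $W$ omitted $v_i$, we would have $|W\cup\{v_i\}|\le4\theta$ and $g_i(W\cup\{v_i\})>g_i(W)$, a contradiction. So $v_i\in\Phi(A)$.
\end{proof}

Next we fix the parameters. Let $k$ be sufficiently large, and define in turn
\begin{gather*}
L:=\bigl\lceil\sqrt{\log k/\log\log k}\,\bigr\rceil,\qquad
\mu:=\lceil\log_2(9k)\rceil,\qquad R:=11L\mu^2,\\
\lambda:=R^L,\qquad q:=(2L+1)(R+1)^L,\\
b:=\bigl\lceil\bigl((1+RL)\sqrt k\,\bigr)^{1/L}\bigr\rceil,\qquad w:=b^L,\\
c:=1+\lceil16Rb^2\lambda w^2/k\rceil,\qquad d:=\lfloor w/(c-1)\rfloor,\\
y:=\lambda(c^2+q),\qquad z:=6qRcyw,\qquad s:=(q+1)z,\\
m:=\lfloor(k-s)/w\rfloor,\qquad t:=mw,\qquad n:=(1+RL)m.
\end{gather*}
We have $(1+RL)\sqrt k\le w\le2^L(1+RL)\sqrt k$ and $\log R=O(\log\log k)$. Therefore each of $\lambda$, $q$, $b$, $w/\sqrt k$, $c$, $y$ and $s/\sqrt k$ is at most $e^{O(\sqrt{\log k\log\log k})}$, and
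\begin{equation}\label{eq:t}
s\le k-t\le s+w\le\sqrt k\,e^{O(\sqrt{\log k\log\log k})}.
\end{equation}
In particular $k/(2w)\le m\le k/w$. By the choice of $w$ and $c$, it follows that
\begin{equation}\label{eq:param}
n^2\le t,\qquad n\le w,\qquad 1\le d\le w,\qquad 8\lambda d\le\frac{m}{Rb^2}.
\end{equation}

The elements of $[t]$ are called \emph{indices}. We arrange them in a rooted forest whose \emph{nodes} have depths $0,1,\dots,2L$. Each node $v$ carries a \emph{block} $B(v)\subseteq[t]$.
\begin{itemize}
\item There are $m$ roots, and their blocks partition $[t]$ into sets of size $w$.
\item A node of even depth less than $2L$ has $b$ children, whose blocks divide its block into equal parts.
\item A node of odd depth has a single child, with the same block.
\end{itemize}
The blocks of the leaves are singletons, and we identify the leaves with the indices. Let $\pi(v)$ be the parent of $v$, and let $V_i$ be the set of nodes of depth $2i$.

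We also take a set $\Pi=\Pi_0\cup\dots\cup\Pi_L$ of $n$ \emph{agents}, where $|\Pi_0|=m$ and $|\Pi_i|=Rm$ for $i\in[L]$. Each agent in $\Pi_i$ has a \emph{list}, which is a linearly ordered subset of $V_i$. If $v$ is on the list of $\alpha$, we call $\alpha$ an \emph{agent of $v$}. The agents in $\Pi_0$ correspond bijectively to the roots, and the list of each consists of its root alone. The other lists will be chosen in Lemma~\ref{lemma:lists}, so that each node of $V_1\cup\dots\cup V_L$ has exactly $R$ agents. Nodes of odd depth have no agents.

A \emph{scheme} $S$ with index $j$ is a set of nodes, together with the choices made in building it by the following procedure. Begin with the leaf $j$, and work towards the roots. For each node $v$ that has been put in $S$, put its parent in $S$, if it has one. In addition, for each agent $\alpha$ of $v$, do exactly one of the following:
\begin{itemize}
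\item declare $\alpha$ to be \emph{used at $v$}; or
\item declare $\alpha$ to be \emph{excused at $v$} by some node $u$ that precedes $v$ on the list of $\alpha$, and put $\pi(u)$ in $S$.
\end{itemize}
The agent of a root in $S$ is necessarily used. A node of even depth brings in at most $R+1$ nodes of the preceding depth, and a node of odd depth brings in one. Hence a scheme has at most $q$ nodes.

The second auxiliary lemma says that half of the agents used by a scheme, in a suitable measure, confine its index to a small set.

\begin{lemma}\label{lemma:lists}
The lists can be chosen so that there is a $\lambda$-gradual map $P$, from the subsets of $\Pi$ of size at most $d$ to the subsets of $[t]$, with the following property. For every scheme $S$ with index $j$ there is a probability measure $\nu_S$ on the agents used in $S$ such that
\[
|D|\le d\ \text{ and }\ \nu_S(D)\ge1/2\quad\Longrightarrow\quad j\in P(D).
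\]
\end{lemma}

\begin{proof}
Fix $i\in[L]$. Divide $\Pi_i$ into $R$ groups of size $m$, and let every node of $V_i$ choose one agent from each group, uniformly and independently. The list of an agent consists of the nodes that chose it, in any order.

Put $\Omega:=\Pi_i\cup V_{i-1}\cup V_i$, so that $|\Omega|\le3k$. For $W\subseteq\Omega$, let $\widehat W$ be the set of nodes $v\in V_i$ with $v\in W$ or $\pi^2(v)\in W$. For $\alpha\in\Pi_i$, let $N_\alpha(W)$ be the number of nodes of $\widehat W$ on the list of $\alpha$, increased by one if $\alpha\in W$. We claim that with positive probability
\begin{equation}\label{eq:sparse}
\sum_{\alpha\in\Pi_i}(N_\alpha(W)-1)_+\le\mu|W|\qquad\text{whenever }|W|\le8\lambda d.
\end{equation}
Indeed, let $|W|=x$ with $1\le x\le8\lambda d$, and expose one by one the at most $Rbx$ choices made by the nodes of $\widehat W$. The sum in \eqref{eq:sparse} counts the choices of an agent that lies in $W$ or has already been exposed. Each choice is of this kind with conditional probability at most $bx/m$. By \eqref{eq:param}, the probability that there are at least $\mu x$ such choices is at most
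\[
\binom{Rbx}{\mu x}\Bigl(\frac{bx}{m}\Bigr)^{\mu x}
\le\Bigl(\frac{eRb^2x}{\mu m}\Bigr)^{\mu x}\le2^{-\mu x}\le(9k)^{-x}.
\]
As $\sum_{x\ge1}(3k)^x(9k)^{-x}<1$, we may fix lists satisfying \eqref{eq:sparse}.

Label the nodes of $V_{i-1}$ by distinct strings in $\{0,1\}^\mu$. For $\alpha\in\Pi_i$, $p\in[\mu]$ and $\epsilon\in\{0,1\}$, form a set $G(\alpha,p,\epsilon)\subseteq\Omega$ as follows. It contains $\alpha$. For each $v$ on the list of $\alpha$, it contains $v$ if the $p$th bit of the label of $\pi^2(v)$ is $\epsilon$, and it contains $\pi^2(v)$ otherwise. Distinct nodes in $W\cap G(\alpha,p,\epsilon)$ arise from distinct nodes of $\widehat W$ on this list, so $|W\cap G(\alpha,p,\epsilon)|\le N_\alpha(W)$. By \eqref{eq:sparse}, Lemma~\ref{lemma:gradual} applies to these sets with $V=V_i$, $\rho=2\mu^2$ and $\theta=2\lambda d$. Let $\Phi_i$ be the resulting $4\mu^2$-gradual map.

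Let $A$ be in the domain of $\Phi_i$, and let $v\in V_i$. Say that an agent $\alpha$ of $v$ \emph{links $v$ to $A$} if $\alpha\in A$, or if its list contains a node $u\ne v$ with $\pi^2(u)\in A$. By \eqref{eq:sparse} with $W=\{\pi^2(v)\}$, at most $\mu$ agents of $v$ have on their list a node $u\ne v$ with $\pi^2(u)=\pi^2(v)$. For every other agent $\alpha$ that links $v$ to $A$, some $G(\alpha,p,\epsilon)$ contains $v$ and meets $A$. This is clear if $\alpha\in A$, and otherwise we take a position $p$ in which the labels of $\pi^2(u)$ and $\pi^2(v)$ differ. Since $4\mu^2+\mu\le5\mu^2$, we conclude that
\begin{equation}\label{eq:links}
v\notin\Phi_i(A)\quad\Longrightarrow\quad\text{at most $5\mu^2$ agents link $v$ to $A$.}
\end{equation}

Carry this out for every $i\in[L]$. For $|D|\le d$, let $P_0(D)$ be the set of roots whose agents lie in $D$, and put
\[
P_i(D):=\Phi_i\bigl((D\cap\Pi_i)\cup P_{i-1}(D)\bigr).
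\]
By induction, $P_i$ is well defined and $R^i$-gradual: the argument of $\Phi_i$ has size at most $(1+R^{i-1})d\le2\lambda d$, and $4\mu^2(1+R^{i-1})\le R^i$. We take $P:=P_L$.

Given a scheme $S$, define a probability measure $\nu_v$ for each $v\in S$ of even depth. For a root, it is the point mass at its agent. For any other $v$, it is the average of $R$ measures, one for each agent $\alpha$ of $v$: the point mass at $\alpha$ if $\alpha$ is used at $v$, and $\nu_{\pi^2(u)}$ if $\alpha$ is excused at $v$ by $u$. Note that $\pi^2(u)\in S$ in the latter case. We claim that for $v\in S\cap V_i$,
\[
v\notin P_i(D)\quad\Longrightarrow\quad\nu_v(D)\le5\mu^2i/R.
\]
This is clear for $i=0$. For $i\ge1$, by \eqref{eq:links}, at most $5\mu^2$ agents link $v$ to $(D\cap\Pi_i)\cup P_{i-1}(D)$. By induction, the measure belonging to any other agent of $v$ gives $D$ mass at most $5\mu^2(i-1)/R$. The claim follows. Since $5\mu^2L/R<1/2$, the measure $\nu_S:=\nu_j$ has the required property.
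\end{proof}

\section{Proof of Lemma \ref{lemma:completion}}\label{section:completion}

Take a set $Y$ of $2(k-t)-1$ new vertices, and let
\[
\ff:=\cA\cup\Bigl\{C\cup W : C\text{ is a $t$-element cover of }\cA,\ W\in\tbinom{Y}{k-t}\Bigr\}.
\]
This family is $k$-uniform. It is intersecting, because $\cA$ is intersecting, each $C$ meets every edge of $\cA$, and any two of the sets $W$ meet.

Consider a $2$-coloring in which no edge of $\cA$ is monochromatic. Both color classes are covers of $\cA$, so each contains a $t$-element cover. One of them also contains $k-t$ vertices of $Y$, and hence contains an edge of $\ff$. Thus $\chi(\ff)=3$, and Lemma~\ref{lemma:completion} follows.

\section{Proof of Lemma \ref{lemma:construction}}\label{section:construction}

We use the parameters and the forest of Section~\ref{section:prelim}, with the lists and the map $P$ given by Lemma~\ref{lemma:lists}.

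The plan is as follows. An edge with index $j$ will consist of an initial segment of a core $K_j$ and a small set called a certificate. Each vertex set $T$ will drive a process that deletes indices, and $j$ will survive precisely when $T$ misses some certificate with index $j$. Every deletion can be charged to exactly one vertex of $T$. A cover then needs one vertex for each deleted index and one core vertex for each surviving index, which makes $t$ in all.

The vertex set is the disjoint union of the following sets.
\begin{itemize}
\item For each index $i$, a linearly ordered \emph{core} $K_i=\{x_{i,1},\dots,x_{i,k}\}$.
\item For each index $i$, a set $O_i$ consisting of a $c\times c$ \emph{grid} and $q$ further vertices.
\item For each node $v$ and each $j\in B(v)$, a \emph{marker} $Z_{v,j}$ of size $z$.
\item For each slot, as defined next, $c-1$ \emph{strips} of size $y$.
\end{itemize}
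Since $n^2\le t$, we can assign distinct grids to the ordered pairs $(\alpha,\beta)\in\Pi^2$, including those with $\alpha=\beta$. The grid of $(\alpha,\beta)$ has two \emph{slots}. Its \emph{row slot} has owner $\alpha$ and opponent $\beta$, and its \emph{column slot} has owner $\beta$ and opponent $\alpha$. Thus every agent owns $2n$ slots. The remaining grids have no slots. The strips and markers serve only to control the sizes of certificates in Claim~\ref{claim:compare}.

Let $T$ be any set of vertices. For a row slot $a$, let $\gamma_T(a)$ be the number of rows of its grid that meet $T$. For a column slot $a$, let $\gamma_T(a)$ be the largest number of vertices of $T$ in one row of its grid. The \emph{load} of a slot is
\[
\ell_T(a):=\max\{\gamma_T(a)-1,\ \text{number of strips of $a$ that meet $T$}\},
\]
an integer between $0$ and $c-1$. For an agent $\alpha$, let $D_T(\alpha)$ be the set of opponents of those slots owned by $\alpha$ whose load is $c-1$.

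We now describe the deletion process. In order of increasing depth, each node $v$ receives an \emph{input} $I_T(v)$ and produces an \emph{output} $J_T(v)\subseteq I_T(v)$. The input is
\[
I_T(v):=\begin{cases}
\{j\in B(v): T\cap O_j=\emptyset\}&\text{if $v$ is a root,}\\
J_T(\pi(v))\cap B(v)&\text{otherwise.}
\end{cases}
\]
Each agent \emph{acts} on the first node of its list that has nonempty input, if there is one. Let $h_T(v)$ be the total load of all slots owned by agents acting on $v$.

If $h_T(v)\ge|I_T(v)|$, put $J_T(v):=\emptyset$. Otherwise $h_T(v)<w$, so every agent $\alpha$ acting on $v$ has $|D_T(\alpha)|\le d$, and we may define
\[
P_T(v):=\bigcup_{\alpha\text{ acts on }v}P(D_T(\alpha)).
\]
Call $j\in B(v)$ \emph{blocked at $v$} if $T$ meets $Z_{v,j}$, or if for some $i\in P_T(v)$ the set $T$ both meets $O_i$ and contains $x_{i,j}$. Delete the $h_T(v)$ smallest elements of $I_T(v)$, and then keep deleting the smallest remaining element for as long as it is blocked at $v$. What remains is $J_T(v)$.

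A node is \emph{live} for $T$ if its output is nonempty. The \emph{leader} of a live node $v$ is $j_T(v):=\min J_T(v)$; it is not blocked at $v$. We record two observations.
\begin{enumerate}[label=(\Alph*)]
\item\label{obs:excuse} Let $\alpha$ be an agent of a node $v$ with nonempty input. Then $\alpha$ does not act on $v$ if and only if some $u$ preceding $v$ on the list of $\alpha$ has a live parent. This holds because $I_T(u)=J_T(\pi(u))$ for every node $u$ of positive even depth.
\item\label{obs:leaders} The live nodes $v$ with $P_T(v)\ne\emptyset$ have distinct leaders. Indeed, suppose two of them have the same leader $j$. Their blocks meet, so one of them, $u$, is a proper ancestor of the other, $v$. Then $I_T(v)\subseteq J_T(u)$, and so $j=\min I_T(v)$. But $P_T(v)\ne\emptyset$ forces $h_T(v)\ge1$, so $j$ is deleted at $v$, a contradiction.
\end{enumerate}

A scheme $S$ \emph{fits} $T$ if all of its nodes are live and, for each $v\in S$, the agents used at $v$ are exactly those that act on $v$. The parent of a live node is live. So by \ref{obs:excuse}, there is a scheme with index $j$ that fits $T$ if and only if the leaf $j$ is live.

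Suppose that $S$ has index $j$ and fits $T$. A \emph{certificate for $(T,S)$}, which we also say has index $j$, is any set $X$ obtained as the union of the following parts.
\begin{enumerate}[label=(\roman*)]
\item\label{c:roots} The sets $O_i$ with $i\in I_T(v)$, for each root $v\in S$.
\item\label{c:slots} For each slot $a$ owned by an agent used in $S$, and with $\delta:=c-1-\ell_T(a)$: some $\delta$ strips of $a$ that miss $T$; if $a$ is a row slot, some $\delta$ rows of its grid that miss $T$; and if $a$ is a column slot, some $\delta$ vertices outside $T$ from every row of its grid.
\item\label{c:markers} The marker $Z_{v,j_T(v)}$, for each $v\in S$.
\item\label{c:pointers} For each $v\in S$ and each $i\in P_T(v)$: the set $O_i$ if it misses $T$, and the vertex $x_{i,j_T(v)}$ otherwise.
\end{enumerate}
The choices in \ref{c:slots} are possible by the definition of the load. Since leaders are not blocked, $X\cap T=\emptyset$. The index $j$ lies in the input of its root, so $O_j\subseteq X$; in particular $T$ misses $O_j$, and so $X\cap K_j=\emptyset$.

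If part \ref{c:slots} takes $\delta$ rows of a grid and $\delta'$ vertices from each of its rows, then altogether it takes
\begin{equation}\label{eq:grid}
c^2-(c-\delta)(c-\delta')
\end{equation}
vertices of that grid. Hence $|X|$ depends only on $T$ and $S$. A scheme has at most $q$ nodes and uses at most $qR$ agents. So by \eqref{eq:param}, parts \ref{c:roots}, \ref{c:slots} and \ref{c:pointers} together contain at most
\[
qw(c^2+q)+2nqR(cy+c^2)+qR\lambda d(c^2+q)\le6qRcyw=z
\]
vertices. Writing $|S|$ for the number of nodes of $S$, we obtain
\begin{equation}\label{eq:size}
|S|z\le|X|\le(|S|+1)z\le s\le k-t.
\end{equation}

Let $\cA$ be the family of all sets
\begin{equation}\label{eq:edge}
X\cup\{x_{j,1},\dots,x_{j,k-|X|}\},
\end{equation}
where $j\in[t]$ and $X$ is a certificate with index $j$ for any pair $(T,S)$. This family is $k$-uniform. By \eqref{eq:size}, every edge with index $j$ contains $x_{j,1},\dots,x_{j,t}$. Choosing one of these vertices for each $j$ gives $t^t$ covers of size $t$.

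\begin{claim}\label{claim:intersecting}
The family $\cA$ is intersecting.
\end{claim}

\begin{proof}
Let the edges $E$ and $E'$ come from certificates $X$ and $X'$ for $(T,S)$ and $(T',S')$, with indices $j$ and $j'$. We may assume that $X\cap X'=\emptyset$.

Let $\alpha$ be used in $S$ and $\beta$ be used in $S'$, and consider the grid of $(\alpha,\beta)$. If $\beta\notin D_T(\alpha)$, then $X$ contains a row of this grid. If $\alpha\notin D_{T'}(\beta)$, then $X'$ meets every row. Therefore $\beta\in D_T(\alpha)$ or $\alpha\in D_{T'}(\beta)$.

Now draw $\alpha$ and $\beta$ independently from $\nu_S$ and $\nu_{S'}$. One of these two events has probability at least $1/2$. We treat the first, as the second is handled in the same way with the two edges interchanged. Then some agent $\alpha$, used at a node $v\in S$, satisfies $\nu_{S'}(D_T(\alpha))\ge1/2$. Since $\alpha$ acts on the live node $v$, we have $|D_T(\alpha)|\le d$, and Lemma~\ref{lemma:lists} gives $j'\in P_T(v)$. By \ref{c:pointers}, $X$ contains $O_{j'}$ or $x_{j',j_T(v)}$. Both lie in $E'$.
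\end{proof}

For a set $T$ and a live leaf $j$, let $\sigma_j(T)$ be the largest size of a certificate for $(T,S)$, over all schemes $S$ with index $j$ that fit $T$. The next claim compares this number with the sizes of certificates that arise from other sets.

\begin{claim}\label{claim:compare}
Let $X'$ be a certificate with index $j$ for $(T',S')$, and let $T$ be disjoint from $X'$. Then the leaf $j$ is live for $T$, and $|X'|\le\sigma_j(T)$.
\end{claim}

\begin{proof}
Since $T$ misses part \ref{c:slots} of $X'$, we have
\begin{equation}\label{eq:loads}
\ell_T(a)\le\ell_{T'}(a)\quad\text{for every slot $a$ whose owner is used in $S'$.}
\end{equation}
We first prove, by induction on the depth, that every $v\in S'$ satisfies
\begin{equation}\label{eq:monotone}
I_T(v)\supseteq I_{T'}(v),\qquad P_T(v)\subseteq P_{T'}(v),\qquad J_T(v)\supseteq J_{T'}(v).
\end{equation}
The first inclusion follows from \ref{c:roots} if $v$ is a root, and from the inductive hypothesis for $\pi(v)$ otherwise. If $\alpha$ is excused at $v$ by $u$, then $\pi(u)\in S'$ is live for $T$ by induction, so by \ref{obs:excuse} the agent $\alpha$ does not act on $v$ under $T$. Thus every agent acting on $v$ under $T$ is used at $v$ in $S'$, and so acts on $v$ under $T'$. By \eqref{eq:loads},
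\[
h_T(v)\le h_{T'}(v)<|I_{T'}(v)|\le|I_T(v)|,
\]
so $P_T(v)$ is defined, and the second inclusion follows from the monotonicity of $P$. As $T$ misses parts \ref{c:markers} and \ref{c:pointers} of $X'$, the index $j_{T'}(v)$ is not blocked at $v$ under $T$. Moreover, at least $h_{T'}(v)$ elements of $I_T(v)$ are smaller than it. Hence neither it nor any larger element of $I_T(v)$ is deleted at $v$. This gives the third inclusion.

In particular, all nodes of $S'$, including the leaf $j$, are live for $T$. Build a scheme $S$ with index $j$ that fits $T$ as follows. Keep every excuse made in $S'$. For every other pair of a node $v\in S$ and an agent $\alpha$ of $v$, use $\alpha$ at $v$ if it acts on $v$ under $T$, and otherwise excuse it by a node with a live parent, as \ref{obs:excuse} allows. Every node of $S'$ then lies in $S$. Let $X$ be a certificate for $(T,S)$. It remains to show that $|X|\ge|X'|$.

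If $|S|>|S'|$, this follows from \eqref{eq:size}. So assume that $S$ and $S'$ have the same nodes. Then they are the same scheme. Indeed, if $\alpha$ were used at $v$ in $S'$ but excused at $v$ by $u$ in $S$, then $\pi(u)$ would lie in $S'$ and so be live for $T'$, contradicting \ref{obs:excuse}.

The two certificates contain equally many marker vertices. Let $\Delta\ge0$ be the sum of $\ell_{T'}(a)-\ell_T(a)$ over the slots in \eqref{eq:loads}. Then $X$ has exactly $y\Delta$ more strip vertices than $X'$. Put
\[
U:=\bigcup_{v\in S}\bigl(P_{T'}(v)\setminus P_T(v)\bigr).
\]
The sum of $|D_{T'}(\alpha)\setminus D_T(\alpha)|$ over the used agents is at most $\Delta$, and $P$ is $\lambda$-gradual. Hence $|U|\le\lambda\Delta$.

We compare the certificates on each set $O_i\cup K_i$. First,
\begin{equation}\label{eq:local}
|X'\cap(O_i\cup K_i)|\le c^2+q=|O_i|.
\end{equation}
Indeed, if $T'$ misses $O_i$, then $X'$ misses $K_i$. If $T'$ meets $O_i$, then $X'\cap O_i$ lies in the grid, and $|X'\cap K_i|\le|S'|\le q$. Second, for $i\notin U$,
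\begin{equation}\label{eq:local2}
|X\cap(O_i\cup K_i)|\ge|X'\cap(O_i\cup K_i)|.
\end{equation}
If $O_i\subseteq X$, this follows from \eqref{eq:local}, so suppose that $O_i\not\subseteq X$. As $i\notin U$, the conditions $i\in P_T(v)$ and $i\in P_{T'}(v)$ hold for the same nodes $v\in S$; let $N$ be their number. The set $O_i$ was not put in $X'$ by \ref{c:roots} or \ref{c:pointers}, since it would then miss $T$ and be put in $X$ by the same rule. Thus both certificates meet $O_i$ only through \ref{c:slots}, and \eqref{eq:grid} and \eqref{eq:loads} give $|X\cap O_i|\ge|X'\cap O_i|$. If $N>0$, then $T$ meets $O_i$, because $O_i\not\subseteq X$. So \ref{obs:leaders} gives $|X\cap K_i|=N\ge|X'\cap K_i|$, and this also holds when $N=0$. This proves \eqref{eq:local2}.

Adding these comparisons, we find that
\[
|X|-|X'|\ge y\Delta-(c^2+q)|U|\ge\bigl(y-\lambda(c^2+q)\bigr)\Delta=0.\qedhere
\]
\end{proof}

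The last claim charges each deleted index to one vertex.

\begin{claim}\label{claim:reduce}
Let $T$ be a set of vertices, and let $H$ be the set of leaves that are live for $T$. There is a set $T^*\subseteq T$ of size $t-|H|$ whose set of live leaves is also $H$, such that $T^*\cap K_j=\emptyset$ and $\sigma_j(T^*)=\sigma_j(T)$ for all $j\in H$.
\end{claim}

\begin{proof}
Run the process for $T$, and choose integers $0\le\ell^*(a)\le\ell_T(a)$ as follows. If the owner of $a$ acts on no node, put $\ell^*(a):=0$. If it acts on a node $v$ with $h_T(v)<|I_T(v)|$, put $\ell^*(a):=\ell_T(a)$. For each node $v$ with $h_T(v)\ge|I_T(v)|$, choose the values on the slots of the agents acting on $v$ so that their sum is $|I_T(v)|$. These instructions do not conflict, since an agent acts on at most one node.

We select the vertices of $T^*$ in three steps.

First, consider each slot $a$. If $T$ meets at least $\ell^*(a)$ of its strips, select one vertex of $T$ from each of exactly $\ell^*(a)$ strips, and put $\eta(a):=0$. Otherwise select nothing and put $\eta(a):=\ell^*(a)$. In the latter case $1\le\eta(a)\le\gamma_T(a)-1$.

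Second, consider each set $O_i$ that meets $T$. If its grid has no slot with $\eta>0$, select any one vertex of $T\cap O_i$. Otherwise let $a$ and $a'$ be its row slot and column slot. Select $\eta(a')+1$ vertices of $T$ in a row that contains the most vertices of $T$, and one vertex of $T$ in each of $\eta(a)$ other rows. This selects $1+\eta(a)+\eta(a')$ vertices.

Third, consider each index $j$ that was deleted at a node $v$ for being blocked. Select one vertex responsible for this: a vertex of $T\cap Z_{v,j}$, or a vertex $x_{i,j}\in T$ for which $i\in P_T(v)$ and $T$ meets $O_i$. Different indices $j$ give different vertices.

The first two steps select $|\{i:T\cap O_i\ne\emptyset\}|+\sum_a\ell^*(a)$ vertices. The first term counts the indices missing from the inputs of the roots, and the second counts the indices deleted on account of loads. The third step selects one vertex for each of the other deleted indices. Hence $|T^*|=t-|H|$. A vertex of $K_i$ is selected only if $T$ meets $O_i$, and then $i\notin H$.

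By construction, $T^*$ meets the same sets $O_i$ as $T$, and $\ell_{T^*}(a)=\ell^*(a)$ for every slot. We check by induction on the depth that all inputs and outputs are the same for $T^*$ as for $T$. The inputs of the roots agree. If all inputs at some depth agree, then the agents of that depth act on the same nodes. Consider such a node $v$. If $h_T(v)\ge|I_T(v)|$, then $h_{T^*}(v)=|I_T(v)|$ and both outputs are empty. Otherwise the agents acting on $v$ keep all their loads, so $h_{T^*}(v)=h_T(v)$ and $P_{T^*}(v)=P_T(v)$. An index that is not blocked at $v$ under $T$ is not blocked under $T^*\subseteq T$, while the indices deleted at $v$ for being blocked remain blocked by the third step. So the outputs agree, and hence so do the inputs at the next depth.

It follows that the same schemes fit $T$ and $T^*$. The agents used in such a scheme act on live nodes, so their loads are unchanged. Parts \ref{c:roots}, \ref{c:markers} and \ref{c:pointers} of the certificate are therefore unchanged, and so are the numbers $\delta$ in \ref{c:slots}. By \eqref{eq:grid}, the certificates have the same size.
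\end{proof}

Now let $T$ be any cover of $\cA$, and take $H$ and $T^*$ from Claim~\ref{claim:reduce}. For each $j\in H$ there is a certificate with index $j$ and size $\sigma_j(T)$ that misses $T$. The corresponding edge \eqref{eq:edge} meets $T$, so $T$ contains a vertex $x_{j,p_j}$ with $p_j\le k-\sigma_j(T)$. The set
\[
C:=T^*\cup\{x_{j,p_j}:j\in H\}
\]
is contained in $T$ and has exactly $t$ elements.

To see that $C$ is a cover, take an edge with index $j$ and certificate $X'$, and suppose that $X'$ misses $T^*$. By Claims~\ref{claim:compare} and \ref{claim:reduce}, we have $j\in H$ and $|X'|\le\sigma_j(T^*)=\sigma_j(T)$. Hence $p_j\le k-|X'|$, and the edge contains $x_{j,p_j}\in C$.

Thus every cover of $\cA$ contains a cover of size exactly $t$. We have already seen that $\cA$ is $k$-uniform and intersecting and has at least $t^t$ covers of size $t$, and \eqref{eq:t} gives the bound on $k-t$. Lemma~\ref{lemma:construction} is proved.

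\begin{thebibliography}{9}

\bibitem{AR}
A.~Arman and T.~Retter, \emph{An upper bound for the size of a $k$-uniform intersecting family with covering number $k$}, J. Combin. Theory Ser. A \textbf{147} (2017), 18--26.

\bibitem{Ch}
D.~D.~Cherkashin, \emph{On hypergraph cliques with chromatic number 3}, arXiv:1107.1869 (2011).

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and Finite Sets (Keszthely, 1973), North-Holland, 1975, 609--627.

\bibitem{Fr}
P.~Frankl, \emph{A near-exponential improvement of a bound of Erd\H{o}s and Lov\'asz on maximal intersecting families}, Combin. Probab. Comput. \textbf{28} (2019), 733--739.

\bibitem{FOT}
P.~Frankl, K.~Ota, and N.~Tokushige, \emph{Covers in uniform intersecting families and a counterexample to a conjecture of Lov\'asz}, J. Combin. Theory Ser. A \textbf{74} (1996), 33--42.

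\bibitem{FWYZ}
P.~Frankl, J.~Wang, Y.~Yang, and Y.~Zhang, \emph{The maximum size of intersecting $k$-graphs with covering number $k$}, arXiv:2610.37315 (2026).

\bibitem{Top}
D.~M.~Topkis, \emph{Minimizing a submodular function on a lattice}, Oper. Res. \textbf{26} (1978), 305--321.

\bibitem{Tuza}
Zs.~Tuza, \emph{Inequalities for minimal covering sets in set systems of given rank}, Discrete Appl. Math. \textbf{51} (1994), 187--195.

\bibitem{Za}
D.~Zakharov, \emph{On the size of maximal intersecting families}, Combin. Probab. Comput. \textbf{33} (2024), 32--49; arXiv:2010.02541.

\end{thebibliography}

\end{document}
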